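# Exact Exponents for Parameter Modulation–Estimation over the Gaussian Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parameter is sent over an additive white Gaussian noise channel, and accuracy is measured by the worst-case mean power-$\alpha$ error (MP$\alpha$E). We prove two converse bounds on the exponent of this error. The first is at least as strong as all three bounds of Weinberger and Merhav, for every $\alpha$ and every signal-to-noise ratio (SNR). It also determines the unlimited-bandwidth exponent for all $\alpha$, which was known only for $\alpha\ge2$. The second is a multilayer sphere-packing bound. Superposition codes attain it when $\alpha<1$ and the SNR is at most an explicit critical value, so the band-limited exponent is found exactly in that region. For every $\alpha$, the exponent is $\alpha\log\mathrm{SNR}+O(1)$ at high SNR. In both of these regimes, quantization followed by channel coding is strictly suboptimal.

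## I. Introduction

In the classical problem of waveform communication [2, Ch. 8], a modulator maps a number $u\in[0,1)$ to a signal, white Gaussian noise is added, and the receiver estimates $u$. For a good system, the $\alpha$-th moment of the error decays exponentially with the transmission time. The problem is to find the best exponent.

Without a bandwidth constraint, converse bounds were developed by Cohn [3] and Burnashev [4], [5], and Burnashev found the exponent for $\alpha\ge2$. For $\alpha<2$, a gap remained between his converse and the performance of *separation*, meaning uniform quantization followed by a channel code.

For band-limited signals, Weinberger and Merhav [1] gave three converse bounds. One adapts the channel coding argument of [6], [7]. The other two, the spherical cap bound and the spectrum replication bound, are reductions to the unlimited-bandwidth problem. None of the three is uniformly best, and all leave a gap to separation. The same authors suggested that unequal error protection might beat separation, but did not obtain an improvement. Later work has treated multiple access [8], weak-noise criteria [9] and quantizer design [10]. We know of no improvement of the exponents just described.

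This paper has four main results.

1. A closed-form converse supersedes the three bounds of [1] and closes Burnashev's gap for every $\alpha$ (Theorem 1).
2. A second converse extends the sphere-packing bound to many levels of protection (Theorem 3).
3. That converse is tight for $\alpha<1$ up to a critical SNR, which grows like $1/\alpha$ as $\alpha\to0$ (Theorem 4).
4. For every $\alpha$, a layered code comes within a constant of the converse at high SNR (Theorem 5).

We do not determine the band-limited exponent for $\alpha\ge1$, or above the critical SNR.

Merhav [7] observed that the channel coding converse is weak because it treats each error size in isolation. Our proofs use all error sizes together, and draw on several known ideas:

- the change of measure behind the sphere-packing bound [14], written as a Brownian drift as in [17];
- the identity between information and filtering error [15], and the variance decay of Eldan's stochastic localization [16];
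- for $\alpha>1$, a two-stage test modeled on the straight-line bound [13];
- superposition codes [18], with a decoder in the spirit of Körner and Sgarro [19] (see also [20]).

Section II gives the model and the known bounds. Section III states the new bounds, and Section IV compares them with the old ones. The proofs are in the appendices.

## II. System Model and Background

Logarithms are natural, vectors are bold, and $[x]_+=\max\{x,0\}$. For a sequence $z_i$, we write $\Delta z_i=z_i-z_{i-1}$. A term that tends to zero in probability is written $o_P(1)$.

As in [1], signals of duration $T$ and bandwidth $W$ are vectors of dimension $N=2WT$. After normalization, the channel is
$$\mathbf Y=\mathbf s(u)+\mathbf Z,\qquad \mathbf Z\sim\mathcal N(0,I_N),\qquad \|\mathbf s(u)\|^2\le N\Gamma, \tag{1}$$
where $\Gamma$ is the SNR. The MP$\alpha$E is $\sup_u\mathbb E_u|\hat u(\mathbf Y)-u|^\alpha$. An exponent $F$ is achievable if the MP$\alpha$E can be made at most $e^{-N(F-o(1))/2}$ along a sequence $N\to\infty$. The supremum of the achievable exponents is $F_\alpha(\Gamma)$.

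In the unlimited-bandwidth problem the dimension is free, the energy is at most $n\Gamma$, and errors are written as $e^{-nF/2}$. The best exponent is then $\gamma_\alpha\Gamma$ for a constant $\gamma_\alpha$. The band-limited problem is the case $N=n$. **All rates and exponents below are in units of $n/2$ nats**, so the capacity of (1) is $\log(1+\Gamma)$.

Burnashev proved that $\gamma_\alpha=\alpha/(2(1+\alpha))$ for $\alpha\ge2$. The three converse bounds of [1] are
$$F_\alpha(\Gamma)\le\min\{2E_0(\alpha,\Gamma),\gamma_\alpha\Gamma\}, \tag{2}$$
$$F_\alpha(\Gamma)\le\alpha+\alpha\log(\gamma_\alpha\Gamma/\alpha)\qquad\text{for }\Gamma\ge\alpha/\gamma_\alpha, \tag{3}$$
$$F_\alpha(\Gamma)\le\gamma_\alpha\Gamma-\alpha\Big[\sup_{0<\rho\le1}\frac{\Phi(\rho,\Gamma)-\gamma_\alpha\Gamma}{\rho}\Big]_+. \tag{4}$$
Here $E_0$ is Gallager's function [12, §7.4]. Following [1, App. B],
$$\Phi(\rho,\Gamma)=\min_{\eta\ge1}\{\rho(\eta-1-\log\eta)+I_\Gamma(\eta)\},$$
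where $I_\Gamma$ is the large-deviations rate function of $\|\mathbf s+\mathbf Z\|^2/N$ when $\|\mathbf s\|^2=N\Gamma$.

If $E(R)$ denotes the reliability function, separation achieves [1, Prop. 4]
$$F^{\rm sep}_\alpha(\Gamma)=\sup_R\min\{E(R),\alpha R\}\ \ge\ \frac{2\alpha E_0(\rho,\Gamma)}{\alpha+\rho},\qquad 0\le\rho\le1. \tag{5}$$
Setting Gallager's tilting parameter to zero gives
$$2E_0(\rho,\Gamma)\ge\rho\log\Big(1+\frac{\Gamma}{1+\rho}\Big),\qquad\rho\ge0. \tag{6}$$

## III. Exponential Bounds on the MP$\alpha$E

Both converse proofs expand the parameter into digits. A *digit code* has messages $J=(J_1,\dots,J_K)\in\{0,\dots,M-1\}^K$, with $J_K$ the most significant digit. It has codewords $\mathbf x(J)$ of energy at most $n\Gamma$, and a decoder $\hat J_k$ for each digit. A sequence of such codes, with $K$ fixed, has *rate* $R$ and *exponents* $E_k$ if $\frac2n\log M\to R$ and
$$\max_j\ \mathbb P\{\hat J_k(\mathbf x(j)+\mathbf Z)\ne j_k\}\le e^{-nE_k/2},\qquad 1\le k\le K.$$
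A system with a good MP$\alpha$E yields a digit code with $E_k>\alpha kR$.

The first bound rests on the following idea. Suppose that digit $k$ cannot be decoded at the lower SNR $s\Gamma$, even when the more significant digits are known. The noise can imitate this weaker channel by pushing the signal toward the receiver's running conditional mean. The energy of the push is a fixed multiple of the information that the weak channel delivers, and that information is at most $kR$. If $s$ exceeds
$$s_\alpha=\begin{cases}(1+\sqrt\alpha)^{-2},&\alpha\le1,\\ \dfrac1{2(1+\alpha)},&\alpha\ge1,\end{cases}$$
an error becomes too likely. Hence every digit is decodable at SNR $s\Gamma$, and the capacity formula applies there.

**Theorem 1 (Logarithmic bound).** For all $\alpha,\Gamma>0$,
$$F_\alpha(\Gamma)\le\alpha\log(1+s_\alpha\Gamma).$$
Moreover, $\gamma_\alpha=\lim_{\Gamma\to0}F_\alpha(\Gamma)/\Gamma=\alpha s_\alpha$.

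The achievability of $\alpha s_\alpha$ was known (see [7]). What is new is the matching converse for $\alpha<2$. The value $\alpha/(2(1+\alpha))$, raised in [1, App. C] as a candidate for all $\alpha$, is therefore correct exactly when $\alpha\ge1$.

The second bound compares an arbitrary code with a superposition code. A *profile* consists of numbers
$$1=w_0<w_1<\dots<w_K,\qquad 0<a_1\le\dots\le a_K.$$
It describes a code whose $i$-th layer has rate $\log(w_i/w_{i-1})$ and power $a_i^2\Delta w_i$. Define
$$q_k=\sum_{i\le k}a_i^2\Delta w_i,\qquad A_k=\sum_{i\le k}a_i\Delta w_i,$$
$$\mathcal E_k=\min_{\sigma>0}\{q_k-2\sigma A_k+\sigma^2w_k-1-\log\sigma^2\}. \tag{7}$$
The minimizer $\sigma_k$ is the positive root of $\sigma^2w_k-\sigma A_k=1$. We also set
$$\rho_k=\sigma_k(a_kw_k-A_k)-1.$$
For $K=1$ and $a_1>1$, $\mathcal E_1$ is Shannon's sphere-packing exponent [11], and $-\rho_1$ is its slope.

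**Proposition 2.** Fix a profile. If a sequence of digit codes with $N=n$ has rate $R>\max_k\log(w_k/w_{k-1})$ and exponents $E_k>\mathcal E_k$ for all $k$, then $\Gamma\ge q_K$.

The difficulty is that a general code has no layers. We define them through the receiver's conditional means, and let the comparison profile adapt as the posterior evolves.

We next let the layers become thin, and choose them so that $\mathcal E_k=\alpha\log w_k$ at every level. Put $c=\sqrt\alpha$, and for $S\ge1$ define
$$\Theta(S)=\int_1^S\frac{2c\,dy}{y^2+2cy+1},\qquad h(S)=2\log S-2\Theta(S),$$
$$\Gamma_\alpha(S)=S^2-1+2\alpha\log S+2(1-\alpha)\Theta(S).$$
Both $h$ and $\Gamma_\alpha$ increase from $0$ to $\infty$, so the relation
$$F^{\rm L}_\alpha\big(\Gamma_\alpha(S)\big)=\alpha h(S)$$
defines a function $F^{\rm L}_\alpha$. The integral is elementary. For $\alpha<1$,
$$\Theta(S)=\frac{2c}{\sqrt{1-\alpha}}\arctan\left(\sqrt{\frac{1-c}{1+c}}\cdot\frac{S-1}{S+1}\right).$$

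**Theorem 3 (Layered sphere-packing bound).** For all $\alpha,\Gamma>0$, we have $F_\alpha(\Gamma)\le F_\alpha^{\rm L}(\Gamma)$.

We turn to achievability. Random superposition codes attain $\mathcal E_k$ when $\rho_k\le1$, just as ordinary random codes attain the sphere-packing exponent above the critical rate. Along the curve above, the largest $\rho_k$ tends to $cS$.

**Theorem 4 (Exact exponent).** If $0<\alpha<1$ and $\Gamma\le\Gamma_{\rm cr}(\alpha):=\Gamma_\alpha(1/\sqrt\alpha)$, then
$$F_\alpha(\Gamma)=F^{\rm L}_\alpha(\Gamma).$$

At high SNR we expurgate the same ensemble, so that codewords differing in a more significant digit are farther apart.

**Theorem 5 (Expurgated layered bound).** For all $\alpha,\Gamma>0$,
$$F_\alpha(\Gamma)\ge\alpha\log\frac{\Gamma}{16(1+\alpha)}.$$

## IV. Comparison among the Bounds

The two propositions of this section are proved in Appendix C.

**Proposition 6.** For all $\alpha$ and $\Gamma$, the bound of Theorem 1 is strictly smaller than (2) and (3), and no larger than (4). This holds even when the exact $\gamma_\alpha$ is used in those bounds. For $\alpha\le1$, Theorem 3 is strictly stronger than Theorem 1.

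At high SNR, $\Gamma_\alpha(S)\sim S^2$. Theorems 3 and 5 therefore give
$$-\alpha\log\big(16(1+\alpha)\big)\le F_\alpha(\Gamma)-\alpha\log\Gamma\le-2\alpha\Theta(\infty)+o(1).$$
For the mean square error, $\Theta(\infty)=\sqrt2\log(1+\sqrt2)$. Each bound then has the form $2\log(\Gamma/\lambda)+o(1)$, with $\lambda$ as follows.

| Bound for $\alpha=2$ | $\lambda$ |
|---|---|
| Best converse of [1] | $8/e\approx2.94$ |
| Converse, Theorem 1 | $6$ |
| Converse, Theorem 3 | $\approx12.1$ |
| Achievability, Theorem 5 | $48$ |

The converse improves by about 6.1 dB, and a gap of about 6.0 dB remains. Separation attains no finite $\lambda$, as the next result shows.

**Proposition 7.** If $\alpha<1$ and $0<\Gamma\le\Gamma_{\rm cr}(\alpha)$, then $F^{\rm sep}_\alpha(\Gamma)<F_\alpha(\Gamma)$. For every $\alpha$, as $\Gamma\to\infty$,
$$F_\alpha(\Gamma)-F^{\rm sep}_\alpha(\Gamma)\ge\alpha\log\log\Gamma-O(1).$$

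This answers the question of [1] about unequal error protection. The gain can be small at moderate SNR. For example, at $\alpha=0.1$ and $\Gamma=\Gamma_{\rm cr}\approx9.66$, the bounds of [1] place the exponent between about $0.1821$ and $0.232$, and its exact value is about $0.1825$.

The exact value of $F_\alpha(\Gamma)$ remains open for $\alpha\ge1$, and for $\Gamma>\Gamma_{\rm cr}(\alpha)$. There the matching profile would need $\rho_k>1$, which corresponds to channel coding below the critical rate. Theorem 3 is not always tight in this range: for $\alpha>1$ and low SNR, Theorem 1 is stronger.

## Appendix A. Proofs of the Converse Bounds

### A.1. Preliminaries

**Lemma 8.** Suppose that an exponent $F>\alpha h>0$ is achievable. Then there is $\epsilon>0$ such that, for every large $K$, there are digit codes with the same energy and dimension, with rate $R=h/K$ and exponents $E_k=\alpha kR+\epsilon$.

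*Proof.* Let $M=\lceil e^{nR/2}\rceil$ and $\lambda_k=(2M)^{k-K-1}$. Put $u(j)=\sum_k2j_k\lambda_k\in[0,1)$ and $\mathbf x(j)=\mathbf s(u(j))$. Decode to the message whose point $u(j)$ is nearest to $\hat u$.

Messages that differ in digit $k$ have points more than $\lambda_k$ apart. An error in digit $k$ thus forces $|\hat u-u|\ge\lambda_k/2$. By Markov's inequality, its exponent is at least $F-\alpha h+\alpha(k-1)R$. Take $\epsilon=(F-\alpha h)/2$. ∎

When the bandwidth is unlimited, we project onto the span of the codewords, so $N$ is finite. The decoders may then use private randomness, which affects nothing below.

**Lemma 9.** Let $\mathbf Z_t$, $0\le t\le2$, be an $N$-dimensional Brownian motion, in a filtration for which the message $J$ is measurable at time $0$. Let $v_t\in\mathbb R$ and $\boldsymbol\xi_t\in\mathbb R^N$ be bounded and progressively measurable, with $\int_0^2v_t^2dt=1$. Set
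$$\mathbf Y=\mathbf x(J)+\int_0^2v_t(d\mathbf Z_t+\boldsymbol\xi_t\,dt).$$
Then, for every $e<E_k$,
$$\mathbb P\Big\{\hat J_k(\mathbf Y)\ne J_k,\ \int_0^2\|\boldsymbol\xi_t\|^2dt\le ne\Big\}\to0.$$

*Proof.* Let $d\mathbb Q/d\mathbb P=\exp(-\int\langle\boldsymbol\xi,d\mathbf Z\rangle-\frac12\int\|\boldsymbol\xi\|^2dt)$. By Girsanov's theorem, $\mathbf Z+\int\boldsymbol\xi\,dt$ is a Brownian motion under $\mathbb Q$. Since $\int v^2dt=1$, the vector $\mathbf Y-\mathbf x(J)$ is then standard Gaussian and independent of $J$. So the error has $\mathbb Q$-probability at most $e^{-nE_k/2}$.

On the stated event, $\int\langle\boldsymbol\xi,d\mathbf Z\rangle\le n\epsilon$ except with $\mathbb P$-probability $O(1/n)$, by stopping and Chebyshev's inequality. The probability in question is therefore at most $e^{n(e/2+\epsilon-E_k/2)}+o(1)$. Take $\epsilon$ small. ∎

We use the following standard facts from filtering [21]. Write $\mathbf X=\mathbf x(J)$. Suppose that we observe
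$$d\tilde{\mathbf Y}_t=\mathbf f_t(J)\,dt+d\mathbf Z_t,$$
where each $\mathbf f_t(j)$ is bounded and adapted to the observation filtration $\mathcal F_t$. Let $\pi_t$ be the posterior, let $U$ be a function of $J$, and put $\mathbf g_t=\mathbf f_t(J)-\mathbb E[\mathbf f_t(J)|U,\mathcal F_t]$. Then
$$d\log\pi_t(J|U)=\tfrac12\|\mathbf g_t\|^2dt+\langle\mathbf g_t,d\mathbf Z_t\rangle, \tag{A.1}$$
$$d\,\mathbb E[\mathbf X|U,\mathcal F_t]=\operatorname{Cov}(\mathbf X,\mathbf f_t|U,\mathcal F_t)\,d\boldsymbol\nu_t, \tag{A.2}$$
where $\boldsymbol\nu$ is the innovation Brownian motion. Also, any guess $\tilde J_k$ based on $(U,\mathcal F_1)$ satisfies
$$\mathbb P\{\tilde J_k=J_k,\ \pi_1(J_k|U)\le\epsilon\}\le\epsilon. \tag{A.3}$$
Throughout, $U_k=(J_{k+1},\dots,J_K)$. Thus $U_0=J$, and $U_K$ is trivial.

### A.2. Proof of Theorem 1

Take the codes of Lemma 8, with $J$ uniform. Fix $s\in(s_\alpha,1)$, with $s<1/4$ if $\alpha>1$. Let $\tilde{\mathbf Y}_t=\sqrt s\,t\mathbf X+\mathbf Z_t$ for $t\le1$. We claim that
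$$H(J_k|U_k,\tilde{\mathbf Y}_1)=o(n)\qquad\text{for every }k. \tag{A.4}$$

Assume this for now. The chain rule and the Gaussian capacity formula give
$$K\log M\le\frac N2\log\Big(1+\frac{sn\Gamma}N\Big)+o(n).$$
Thus $h\le\log(1+s\Gamma)$ when $N=n$, and $h\le s\Gamma$ in any dimension. Letting $s\downarrow s_\alpha$ proves both upper bounds. In the other direction, $\gamma_\alpha\ge F_\alpha(\Gamma)/\Gamma$ for every $\Gamma$. Using (5) and (6) with $\rho=\min\{1,\sqrt\alpha\}$ gives $\liminf_{\Gamma\to0}F_\alpha(\Gamma)/\Gamma\ge\alpha s_\alpha$.

It remains to prove (A.4). Suppose that it fails. Along a subsequence, fix a value of $U_k$ for which the conditional entropy is at least $3\epsilon'n$, and condition on that value.

*A subcode on which digit $k$ is undecodable.* Let $\psi=-\log\pi_1(J_k)$. By (A.1), $\mathbb E[\psi|J]\le k\log M$. Hence the set $\mathcal G$ of messages with $\mathbb E[\psi|J]\ge2\epsilon'n$ has probability bounded away from zero.

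Given $J$, the variable $\psi$ is a $2\sqrt{sn\Gamma}$-Lipschitz function of $\mathbf Z_1$. Its variance is therefore $O(n)$, by the Gaussian Poincaré inequality. So $\pi_1(J_k)\le e^{-\epsilon'n}$ with probability tending to one, given $J\in\mathcal G$. Moreover, $\mathbb P\{J\in\mathcal G,\pi_1(\mathcal G)\le1/n\}\le1/n$.

Now replace the prior by the uniform law on $\mathcal G$. This multiplies the posterior by at most $1/\pi_1(\mathcal G)$. Under the new prior, which we use from here on,
$$\pi_1(J_k)=o_P(1). \tag{A.5}$$

Let $\mathbf m_t=\mathbb E[\mathbf X|\mathcal F_t]$ and $\mathbf D_t=\mathbf X-\mathbf m_t$. Apply (A.1), with $\pi_0(J)\ge M^{-k}$ and $\pi_1(J)\le1$. Since $\mathbb E\|\mathbf D_t\|^2$ is nonincreasing, we obtain
$$\frac sn\int_0^1\|\mathbf D_t\|^2dt\le kR+o_P(1),\qquad \frac sn\,\mathbb E\|\mathbf D_1\|^2\le kR+o(1). \tag{A.6}$$

*The case $\alpha\le1$.* In Lemma 9, take $v=1$ and $\boldsymbol\xi=-(1-\sqrt s)\mathbf D$ on $[0,1]$, and both zero afterwards. Then
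$$\mathbf Y=\tilde{\mathbf Y}_1+(1-\sqrt s)\int_0^1\mathbf m_t\,dt$$
is $\mathcal F_1$-measurable. By (A.3) and (A.5), $\hat J_k(\mathbf Y)\ne J_k$ with probability tending to one. But (A.6) gives
$$\frac1n\int\|\boldsymbol\xi\|^2dt\le(s^{-1/2}-1)^2kR+o_P(1),$$
and $(s^{-1/2}-1)^2<\alpha$. This contradicts Lemma 9.

*The case $\alpha>1$.* At time $1$, draw an independent sample $J'$ from the posterior, with codeword $\mathbf X'$. Take
$$(v,\boldsymbol\xi)=\begin{cases}(2\sqrt s,\ -\sqrt s\,\mathbf D_t),&t\le1,\\ \big(\sqrt{1-4s},\ \tfrac12\sqrt{1-4s}\,(\mathbf X'-\mathbf X)\big),&t>1.\end{cases}$$
Then
$$\mathbf Y=2\sqrt s\,\tilde{\mathbf Y}_1+2s\int_0^1\mathbf m_t\,dt+(1-4s)\frac{\mathbf X+\mathbf X'}2+\sqrt{1-4s}\,(\mathbf Z_2-\mathbf Z_1).$$
Hence the law of $(J,J',\mathbf Y)$ is symmetric in $J$ and $J'$.

For small $\epsilon''>0$, let $\mathcal B$ be the event that $J_k\ne J_k'$ and $\|\mathbf X-\mathbf X'\|^2\le n(2kR/s+\epsilon'')$. We have $\mathbb E\|\mathbf X-\mathbf X'\|^2=2\mathbb E\|\mathbf D_1\|^2$. So (A.5), (A.6) and Markov's inequality show that $\mathbb P(\mathcal B)$ is bounded away from zero. By symmetry,
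$$\mathbb P\{\mathcal B,\ \hat J_k(\mathbf Y)\ne J_k\}\ge\mathbb P(\mathcal B)/2.$$
On $\mathcal B$,
$$\frac1n\int\|\boldsymbol\xi\|^2dt\le kR+\frac{1-4s}{2s}kR+\epsilon''+o_P(1)=\Big(\frac1{2s}-1\Big)kR+\epsilon''+o_P(1).$$
Since $1/(2s)-1<\alpha$, this again contradicts Lemma 9. ∎

### A.3. Proof of Proposition 2

Let $J$ be uniform. The letter $C$ denotes constants that depend only on $\Gamma$ and the initial profile.

**Step 1: An auxiliary channel.** For the observation filtration $\mathcal F_t$ constructed below, put
$$\mathbf M_k=\mathbb E[\mathbf X|U_k,\mathcal F_t],\qquad \mathbf D_i=\mathbf M_{i-1}-\mathbf M_i,\qquad V_k=\tfrac1N\mathbb E\big[\|\mathbf X-\mathbf M_k\|^2\,\big|\,\mathcal F_t\big].$$
Then $0=V_0\le\dots\le V_K\le\Gamma$. Given $\mathcal F_t$, the $\mathbf D_i$ are orthogonal in mean, and $\mathbb E[\|\mathbf D_i\|^2|\mathcal F_t]=N(V_i-V_{i-1})$. For $0\le t\le1$ we observe
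$$d\tilde{\mathbf Y}=\sum_{i=1}^Kb_i\mathbf D_i\,dt+d\mathbf Z.$$

The gains $b_i$ come from an evolving profile on a set of *active* indices. Initially all indices are active. In formulas involving this profile, sums and differences run over the active indices, numbered consecutively.

Let $\tau=1-t$. Each active $j$ carries variables $w_j,p_j,\theta_j$, which start at the given $w_j$, at $q_j$, and at $1$. Set $w_0=1$ and $p_0=0$, and define
$$a_j=\sqrt{\tau\Delta p_j/\Delta w_j},\qquad b_j=1/a_j,\qquad g_j=b_j-b_{j+1}.$$
Define $A_j$ and $q_j=\tau p_j$ from this profile as in Section III, and let $B_j=A_j/\tau$. The *excess* and the *shortfall* of the true variance are
$$\delta_j=[V_j-p_j]_+,\qquad \eta_j=[p_j-V_j]_+,\qquad \delta_0=\eta_0=0.$$
Let $v_j$ be the positive root of $\tau v^2=\theta_j(w_j-vA_j)$. The profile evolves by
$$\begin{aligned}
\dot w_j&=-w_j\sum_{i\le j}b_i^2\,\Delta(p+\delta)_i,\\
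\dot p_j&=-B_j^2-2B_j\sum_{m<j}g_m\delta_m-w_j\delta_j/\tau,\\
\dot\theta_j&=-v_j^2.
\end{aligned} \tag{A.7}$$

Index $j$ is removed at the first time $T_j<1$ at which $\Delta w_j=0$. If there is no such time, $T_j=1$. A removed digit uses the gain of the next active index above it, or gain $0$ if there is none. We set $\eta_j=0$ after $T_j$.

For each $k$, put $\boldsymbol\xi_k=\sum_{i\le k}(b_i-v_k)\mathbf D_i$ before $T_k$, and $\boldsymbol\xi_k=0$ afterwards. Here the sum is over all digits $i\le k$. With the same convention, define
$$\zeta_k=\tfrac1N\|\boldsymbol\xi_k\|^2,\qquad \iota_k=\tfrac1N\Big\|\sum_{i\le k}b_i\mathbf D_i\Big\|^2-\tfrac1N\Big\|\sum_{i<k}b_i\mathbf D_i\Big\|^2.$$
Let $L=\lfloor\sqrt N\rfloor$. At each time $l/L$, the observer is told the integrals of all the $\zeta_k$ and $\iota_k$ over the preceding interval of length $1/L$, rounded to multiples of $L^{-2}$. The filtration $\mathcal F_t$ is generated by $\tilde{\mathbf Y}$ and these announcements.

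An announcement restricts the posterior to the messages consistent with it. Between announcements and removals, the posterior on its current support and the variables $(w,p,\theta)$ solve a finite system of stochastic differential equations. The system is driven by $\tilde{\mathbf Y}$ and has locally Lipschitz coefficients. Step 2 shows that the solution can leave its domain before time $1$ only through a removal. The construction is therefore well defined.

**Step 2: The profile stays bounded.** Taking differences in (A.7) gives
$$\tau\Delta\dot p_i=-\Delta A_i\Big[\frac{A_i+A_{i-1}}\tau+2\sum_{m<i}g_m\delta_m\Big]-2A_{i-1}g_{i-1}\delta_{i-1}-\Delta(w\delta)_i, \tag{A.8}$$
$$a_i\Delta\dot w_i=-\Delta A_i\Big[\frac{w_i+w_{i-1}-1}\tau+\sum_{m<i}g_m(b_m+b_{m+1})\delta_m\Big]-b_i\Delta(w\delta)_i. \tag{A.9}$$
Differentiating $a_i^2\Delta w_i=\tau\Delta p_i$, we get
$$\dot a_i=\frac1\tau\sum_{m<i}(a_i-a_m)\Delta w_m+\sum_{m<i}g_m\delta_m\Big(\frac{a_i(b_m+b_{m+1})}2-1\Big)-\frac{A_{i-1}g_{i-1}\delta_{i-1}}{\Delta A_i}. \tag{A.10}$$

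The derivative of $a_{i+1}-a_i$ is thus a locally bounded multiple of $a_{i+1}-a_i$, plus $A_{i-1}g_{i-1}\delta_{i-1}/\Delta A_i$. By induction on $i$, the order $a_i\le a_{i+1}$ is preserved. The lowest active $a_i$ is constant between removals. Hence $g_i\ge0$ and $b_i\le C$.

It follows that $\sum_{i\le j}b_i^2\Delta\delta_i\ge0$. Since $\sum_{i\le j}b_i^2\Delta p_i=(w_j-1)/\tau$, (A.7) shows that $(w_j-1)/\tau$ is nonincreasing. As $\delta_j\le\Gamma$, (A.10) now gives $\dot a_i\le Ca_i$. So $a_j,b_j,w_j,p_j$ and $B_j$ are all at most $C$.

In particular, $\Delta p_j$ and $\Delta A_j$ vanish when $j$ is removed. The variables of the surviving indices are therefore continuous across a removal.

Finally, $\vartheta_j=\theta_j/\tau$ satisfies
$$\frac d{dt}\log\vartheta_j=v_jB_j-\frac{w_j-1}\tau.$$
While $\theta_j>0$ we have $\int v_j^2dt\le1$, and so $\int v_j\,dt\le1$. Thus $|\log\vartheta_j|\le C$ and $v_j^2\le\vartheta_jw_j\le C$. If $T_j=1$, then $\theta_j\to0$, which means that $\int_0^1v_j^2dt=1$.

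**Step 3: The energy bound.** We show that
$$\int_0^{T_k}\sum_{i\le k}(v_k-b_i)^2\Delta(p+\delta)_i\,dt\le\mathcal E_k, \tag{A.11}$$
where $\mathcal E_k$ refers to the initial profile. Write $v=v_k$, $r=1/v$ and $\vartheta=\vartheta_k$, and define
$$\mathcal E(t)=\min_{\sigma>0}\{\vartheta q_k-2\sigma\sqrt\vartheta A_k+\sigma^2w_k-1-\log\sigma^2\}.$$
The expression in braces equals $\sum_{i\le k}(\sqrt\vartheta a_i-\sigma)^2\Delta w_i+\sigma^2-1-\log\sigma^2$, so $\mathcal E(t)\ge0$. Also, $\mathcal E$ is continuous, $\mathcal E(0)=\mathcal E_k$, and the minimizer is $\sigma=r\sqrt\vartheta$.

Put $G_i=rw_i-A_i$ and $\kappa=\vartheta r$. Then
$$\kappa G_k=1,\qquad G_0=r,\qquad (v-b_i)\Delta A_i=-v\Delta G_i.$$
Note that $\vartheta q_k=\theta_kp_k$ and $\sqrt\vartheta A_k=\sum_{i\le k}\sqrt{\theta_k\Delta p_i\Delta w_i}$. Differentiating at fixed $\sigma$, we find that $\dot{\mathcal E}$ plus the integrand of (A.11) equals
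$$\sum_{i\le k}(v-b_i)\Big[-\frac{\Delta A_i}\tau+(v-b_i)\Delta\delta_i+\kappa\big(\tau\Delta\dot p_i-ra_i\Delta\dot w_i\big)\Big]. \tag{A.12}$$

Let $e_m=(v-b_{m+1})^2-(v-b_m)^2=g_m(2v-b_m-b_{m+1})$. By (A.8) and (A.9),
$$\begin{aligned}\tau\Delta\dot p_i-ra_i\Delta\dot w_i={}&\Delta A_i\Big[\frac{G_i+G_{i-1}-G_0}\tau-r\sum_{m<i}e_m\delta_m\Big]\\&-2A_{i-1}g_{i-1}\delta_{i-1}-r(v-b_i)\Delta(w\delta)_i.\end{aligned}$$
Substitute this into (A.12) and collect terms.

- The terms without $\delta$ telescope to $-\frac v\tau(G_k-G_0)(\kappa G_k-1)=0$.
- For $m<k$, the coefficient of $\delta_m$ is
$$-e_m+\kappa e_m(G_k-G_m)-2\kappa A_mg_m(v-b_{m+1})+\kappa rw_me_m=-\kappa A_mg_m^2.$$
- The coefficient of $\delta_k$ is $(v-b_k)^2(1-\kappa rw_k)=-\kappa A_k(v-b_k)^2$.

So (A.12) is nonpositive, and integration gives (A.11).

**Step 4: Three probabilistic estimates.** Let $z_t$ be any of the processes $\zeta_k$ or $\iota_k$. By Step 2, $|z_t|\le C$. We first show that
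$$\int_0^1z_t\,dt=\int_0^1\mathbb E[z_t|\mathcal F_t]\,dt+o_P(1). \tag{A.13}$$
Let $Q_l$ be the integral of $z_t-\mathbb E[z_t|\mathcal F_t]$ over the $l$-th interval. Then $|Q_l|\le C/L$ and $\mathbb E[Q_l|\mathcal F_{(l-1)/L}]=0$. Because of the announcement, $Q_l$ is within $L^{-2}$ of an $\mathcal F_{l/L}$-measurable variable. Thus $|\mathbb EQ_lQ_{l'}|\le CL^{-3}$ for $l<l'$, and $\mathbb E(\sum_lQ_l)^2\le C/L$. This proves (A.13).

Second, each announcement has at most $(CL)^{2K}$ possible values. The jumps that the announcements cause in $\log\pi_t(J|U_k)$ are nonnegative, and their total mean is $O(L\log L)=o(N)$. Apply (A.1) with $U_k$ and with $U_{k-1}$, subtract, and use (A.13). This gives
$$-\frac2N\log\pi_1(J_k|U_k)=R-\int_0^1b_k^2(V_k-V_{k-1})\,dt+o_P(1). \tag{A.14}$$

Third, put $\tilde B_k=\sum_{i\le k}b_i(V_i-V_{i-1})$, summed over all digits. Then
$$V_k(t)+\int_0^t\tilde B_k^2\,ds\quad\text{is a supermartingale.} \tag{A.15}$$
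To see this, let $\mathbf C$ be the covariance matrix in (A.2), with $U=U_k$. The quadratic variation of the martingale $\mathbf M_k$ grows at rate $\|\mathbf C\|_F^2\ge(\operatorname{tr}\mathbf C)^2/N$, and its jumps only add to it. Orthogonality gives $\mathbb E[\operatorname{tr}\mathbf C|\mathcal F_t]=N\tilde B_k$. Jensen's inequality now yields (A.15). This is the only place where the dimension is used.

**Step 5: A digit is unlikely to survive.** Let $\phi_j=\sup_T\mathbb E\,\eta_j(T)$, over stopping times $T$. We claim that
$$\phi_j\to0\text{ for all }j<k\quad\Longrightarrow\quad\mathbb P\{T_k=1\}\to0. \tag{A.16}$$
Under the hypothesis, $\int\eta_j\,dt=o_P(1)$ for $j<k$.

For active $j$ we have $V_j=p_j+\delta_j-\eta_j$. Before $T_k$,
$$\mathbb E[\zeta_k|\mathcal F_t]=\sum_{i\le k}(v_k-b_i)^2\Delta V_i,$$
and the coefficient of $\eta_k$ in this sum is nonpositive. So (A.11) and (A.13) give
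$$\frac1N\int\|\boldsymbol\xi_k\|^2dt\le\mathcal E_k+o_P(1). \tag{A.17}$$

Let $k^-$ be the active index preceding $k$, or $0$ if there is none. By (A.7),
$$b_k^2(V_k-V_{k-1})\le b_k^2(V_k-V_{k^-})\le-\frac d{dt}\log\frac{w_k}{w_{k^-}}+C\eta_{k^-}.$$
The logarithm is nonnegative, is continuous across removals, and is initially less than $R$. By (A.14), $\pi_1(J_k|U_k)=o_P(1)$ on $\{T_k=1\}$.

Apply Lemma 9 with $\boldsymbol\xi=\boldsymbol\xi_k$. Take $v=v_k$ before $T_k$, $v=0$ on $[T_k,1]$, and $v^2=\theta_k(T_k)$ on $(1,2]$. On $\{T_k=1\}$,
$$\mathbf Y=\int_0^1\Big[v_k^2\mathbf M_k\,dt+v_k\Big(d\tilde{\mathbf Y}-\sum_{i>k}b_i\mathbf D_i\,dt\Big)\Big],$$
which is a function of $(U_k,\mathcal F_1)$. By (A.3),
$$\mathbb P\{T_k=1,\ \hat J_k(\mathbf Y)=J_k\}\to0.$$
By (A.17), Lemma 9 and $\mathcal E_k<E_k$, also $\mathbb P\{\hat J_k(\mathbf Y)\ne J_k\}\to0$. This proves (A.16).

**Step 6: A shortfall cannot disappear.** While $k$ is active,
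$$\tilde B_k-B_k=b_k(\delta_k-\eta_k)+\sum_{m<k}g_m(\delta_m-\eta_m).$$
Use $\tilde B_k^2\ge B_k^2+2B_k(\tilde B_k-B_k)$ together with (A.7). Whenever $p_k>V_k$, so that $\delta_k=0$, we obtain
$$\dot p_k+\tilde B_k^2\ge-C\sum_{j\le k}\eta_j.$$
By (A.15) and Tanaka's formula for $[p_k-V_k]_+$, the process
$$e^{Ct}\eta_k(t)+Ce^C\int_0^t\sum_{j<k}\eta_j\,ds,$$
stopped at $T_k$, is a bounded submartingale on $[0,1)$.

If $T_k<1$, then $p_k=p_{k^-}$ and $V_k\ge V_{k^-}$ at time $T_k$, where $k^-$ is taken just before the removal. Hence $\eta_k(T_k)\le\sum_{j<k}\eta_j(T_k)$. If $T_k=1$, we use $\eta_k\le C$. Optional stopping gives
$$\phi_k\le C\Big(\mathbb P\{T_k=1\}+\sum_{j<k}\phi_j\Big).$$
With (A.16), induction shows that $\phi_k\to0$ for every $k$. But $\phi_K\ge\eta_K(0)\ge q_K-\Gamma$, where $q_K$ is the initial value. Therefore $\Gamma\ge q_K$. ∎

### A.4. Proof of Theorem 3

Regard $S$ as a function of $h$, and put $a(h)=(S+c)e^{-h/2}$.

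**Lemma 10.** The function $a$ increases strictly from $1+c$. Fix $S>1$ and $h=h(S)$, and take the profile $w_k=e^{kh/K}$, $a_k=a(kh/K)$. As $K\to\infty$,
$$q_K\to\Gamma_\alpha(S),\qquad \max_k|\mathcal E_k-\alpha\log w_k|\to0,\qquad \max_k\rho_k\to cS.$$

*Proof.* We have $dS/dh=S(S^2+2cS+1)/(2(S^2+1))$. Put $w=e^h$, $\sigma=Se^{-h/2}$ and $A=e^{h/2}(S-1/S)$. Direct differentiation gives
$$\frac{d\log a}{dh}=\frac{c(S^2-1)}{2(S^2+1)(S+c)},\qquad\frac{dA}{dh}=aw,\qquad\frac{d\Gamma_\alpha}{dh}=a^2w.$$
So $A_k$ and $q_k$ are Riemann sums that converge uniformly to $A$ and $\Gamma_\alpha$.

Since $\sigma^2w-\sigma A=1$, this $\sigma$ is the limiting minimizer in (7). The limiting minimum vanishes at $h=0$ and has derivative $(a-\sigma)^2w=\alpha$. Finally, $\sigma(aw-A)-1=\sigma w(a-\sigma)=cS$. ∎

Suppose that $F_\alpha(\Gamma)>\alpha h(S)$. Apply Lemma 8 with a total rate slightly above $h(S)$. For large $K$, the resulting codes and the profile of Lemma 10 satisfy the hypotheses of Proposition 2. Hence $\Gamma\ge\Gamma_\alpha(S)$. Letting $\Gamma_\alpha(S)$ decrease to $\Gamma$ from above proves the theorem. ∎

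## Appendix B. Proofs of the Achievability Bounds

### B.1. The ensemble

Fix a profile with $w_k=e^{kh/K}$, and let $M=\lfloor e^{Nh/(2K)}\rfloor$. Arrange the messages in a tree, with $J_K$ at the top. To each node $(j_i,\dots,j_K)$ attach a vector of squared norm $Na_i^2\Delta w_i$. Draw it uniformly from the orthogonal complement of its ancestors' vectors, independently given those vectors. A codeword is the sum of the vectors along its path, and has energy $Nq_K$.

Read the messages as integers in base $M$. Suppose that some code and decoder have
$$\mathbb E|\hat J-J|^\alpha\le e^{N\epsilon/2} \tag{B.1}$$
for each message in a set of size $M'\ge M^K/2$. Map $u$ to the message of rank $\lfloor uM'\rfloor$ in this set. Estimate $u$ by the fraction of the set lying below $\hat J$. The error is at most $(|\hat J-J|+1)/M'$, so the exponent $\alpha h-\epsilon$ is achievable.

Fix $k$ and the digits $U_k$. Let $\mathcal V$ be the orthogonal complement of the vectors that these digits determine, and let $\mathbf y\in\mathcal V$ be nonzero. For a path $(j_k,\dots,j_1)$, let $t_l$ be the fraction of $\|\mathbf y\|^2$ orthogonal to the path's vectors at levels $l+1,\dots,k$. Thus $t_k=1$. Define
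$$\ell_l=\log\frac{w_l}{w_kt_l}\quad(0\le l<k),\qquad \chi=\sum_{i\le k}a_i\sqrt{\Delta w_i\Delta t_i}.$$
The *score* of a digit value $j_k$ is the largest $\ell_l$ over all $l$ and all paths that start with $j_k$.

Suppose that $\mathbf y$ is independent of the subtrees of the wrong values of $j_k$, given their ancestors. On a wrong path, $t_l$ has the law $\mathrm{Beta}(\frac{N-K+l}2,\frac{k-l}2)$. So $\mathbb P\{t_l\le t\}\le N^{O(1)}t^{(N-K)/2}$ for $t\le1$. There are at most $(w_k/w_l)^{N/2}$ partial paths down to level $l+1$. The union bound gives, for $\lambda\ge0$,
$$\mathbb P\{\text{some wrong value has score}\ge\lambda\mid\mathbf y\}\le N^{O(1)}e^{-(N-K)\lambda/2}. \tag{B.2}$$

We also need a bound on $\chi$. Set $a_0=0$. Use the Cauchy–Schwarz inequality, summation by parts, and $1-e^{-\ell}\le\ell$, to get
$$\chi^2\le A_k\sum_{i\le k}a_i\Delta t_i\le\frac{A_k^2}{w_k}+\frac{A_k}{w_k}\sum_{l<k}(a_{l+1}-a_l)w_l\ell_l. \tag{B.3}$$
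The weights $(a_{l+1}-a_l)w_l$ are nonnegative, and they sum to $a_kw_k-A_k$.

### B.2. Proof of Theorem 4

Choose $S>1$ with $\Gamma_\alpha(S)<\Gamma\le\Gamma_{\rm cr}(\alpha)$, and use the profile of Lemma 10. For large $K$ we have $q_K\le\Gamma$ and $\rho_k\le1$ for all $k$. Also $a_1\ge1$, which gives $A_k\ge w_k-1$ and hence $\sigma_k\ge1$.

Decode the digits from the top down. At stage $k$, let $\mathbf y$ be the projection of the received vector on $\mathcal V$, and choose the value with the largest score. By (B.2), the probability that the first error occurs at stage $k$ is at most
$$N^{O(1)}\,\mathbb E\exp\Big(-\frac{N-K}2\big[\max_l\ell_l\big]_+\Big), \tag{B.4}$$
where the $\ell_l$ are computed on the true path.

Let $y_i\sqrt N$ be the coordinate of $\mathbf y$ along the true level-$i$ vector. Let $Ny_0$ be the squared norm of the remainder of $\mathbf y$. These variables are independent, $y_i\sim\mathcal N(a_i\sqrt{\Delta w_i},1/N)$, and $Ny_0$ is chi-square with $N-K$ degrees of freedom. They satisfy a large-deviations principle with the good rate function
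$$I=\sum_{i=1}^k\big(y_i-a_i\sqrt{\Delta w_i}\big)^2+y_0-1-\log y_0.$$
By Varadhan's lemma, the exponent of (B.4) is $\inf\{I+[\max_l\ell_l]_+\}$. We show that this is at least $\mathcal E_k$.

Put $\mu^2=y_0+\sum_{i\ge1}y_i^2$, so that $y_i^2=\mu^2\Delta t_i$ and $y_0=\mu^2t_0$. Then
$$I\ge q_k+\varphi(\chi^2)-\log t_0,\qquad \varphi(z)=\min_{\mu>0}\{\mu^2-2\mu\sqrt z-1-\log\mu^2\}.$$
The derivative $\varphi'(z)=-\frac12(1+\sqrt{1+4/z})$ is increasing, so $\varphi$ is convex. At $z_*=A_k^2/w_k$, the minimizer is $\mu=\sigma_k\sqrt{w_k}$. Hence
$$\varphi'(z_*)=-\sigma_kw_k/A_k,\qquad q_k+\varphi(z_*)+\log w_k=\mathcal E_k.$$
Combine the tangent at $z_*$ with (B.3) and with $-\log t_0=\log w_k+\ell_0$. This gives
$$I\ge\mathcal E_k-(\sigma_ka_1-1)\ell_0-\sigma_k\sum_{1\le l<k}(a_{l+1}-a_l)w_l\ell_l.$$
The subtracted weights are nonnegative and sum to $\rho_k\le1$. Therefore $I+[\max_l\ell_l]_+\ge\mathcal E_k$.

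A first error at stage $k$ gives $|\hat J-J|<M^k$. Averaged over codes and messages,
$$\mathbb E|\hat J-J|^\alpha\le\sum_k\exp\Big\{\frac N2\big(\alpha\log w_k-\mathcal E_k+o(1)\big)\Big\}.$$
By Lemma 10, for any $\epsilon>0$ and large $K$, the better half of the messages of some code satisfies (B.1). Hence $F_\alpha(\Gamma)\ge\alpha h(S)$. Let $\Gamma_\alpha(S)\uparrow\Gamma$, and combine with Theorem 3. ∎

### B.3. Proof of Theorem 5

We may assume that $\Gamma>16(1+\alpha)$. Let $h=\log(\Gamma/(16(1+\alpha)))$ and $a_*^2=4(1+\alpha)$. Use the profile $w_k=e^{kh/K}$, $a_k=a_*(2-w_k^{-1/2})$. Up to errors that vanish uniformly as $K\to\infty$,
$$A_k=2a_*(w_k-\sqrt{w_k}),\qquad q_k=a_*^2\big[\log w_k+4(\sqrt{w_k}-1)^2\big],$$
and so
$$q_k-A_k^2/w_k=a_*^2\log w_k.$$
In particular, $q_K<4a_*^2e^h=\Gamma$ for large $K$.

For a message $J$ and a level $k$, let $\mathbf y$ be the sum of its vectors at levels $1,\dots,k$. Call $J$ *good* if, for every $k$, all wrong values of digit $k$ have score at most $\epsilon$ against this $\mathbf y$. By (B.2), for large $N$ there is a code in which at least half of the messages are good.

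Let $J$ be good, and let $k$ be the most significant digit in which another message $J'$ differs from it. The inner product of $\mathbf y$ with the corresponding sum for $J'$ is at most $N\sqrt{q_k}\,\chi$. By (B.3), for large $K$,
$$\frac1N\|\mathbf x(J)-\mathbf x(J')\|^2\ge2q_k-2\sqrt{q_k}\,\chi\ge q_k-\chi^2\ge4(1+\alpha)\log w_k-O(\epsilon).$$
The implied constant does not depend on $K$.

Under minimum-distance decoding, $J'$ is chosen with probability at most $\exp(-\|\mathbf x(J)-\mathbf x(J')\|^2/8)$. There are at most $M^k\le w_k^{N/2}$ such messages $J'$, and each has $|J'-J|<M^k$. Thus $\mathbb E|\hat J-J|^\alpha\le Ke^{O(\epsilon)N}$ for every good $J$. This is (B.1) with an arbitrarily small exponent, so $F_\alpha(\Gamma)\ge\alpha h$. ∎

## Appendix C. Proofs for the Comparison of the Bounds

*Proof of Proposition 6.* Write $s=s_\alpha$ and $z=s\Gamma$, so that $\gamma_\alpha\Gamma=\alpha z$. We have $\log(1+z)<z$, and $\log(1+z)<1+\log z$ for $z\ge1$. Also $s<1/(1+\alpha)$, so (6) gives $\alpha\log(1+z)<2E_0(\alpha,\Gamma)$. This settles (2) and (3).

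For (4), let $\beta=1/(1+\min\{1,\sqrt\alpha\})$. Noise that shrinks the signal by the factor $\beta$ has rate $(1-\beta)^2\Gamma$, so $I_\Gamma(1+\beta^2\Gamma)\le(1-\beta)^2\Gamma$. Hence
$$\Phi(\rho,\Gamma)\le\big[(1-\beta)^2+\rho\beta^2\big]\Gamma-\rho\log(1+\beta^2\Gamma).$$
For $\rho\le1$, we have $(1-\beta)^2+\rho\beta^2\le(\alpha+\rho)s$ and $\beta^2\ge s$. Both are equalities if $\alpha\le1$. If $\alpha>1$, the first reduces to $(1-\rho)(1-\alpha)\le0$. So the supremum in (4) is at most $z-\log(1+z)$, and the right side of (4) is at least $\alpha\log(1+z)$.

Finally, Lemma 10 and its proof give
$$\Gamma_\alpha(S)=\int_0^{h}a(r)^2e^r\,dr>(1+c)^2(e^h-1).$$
Thus $F^{\rm L}_\alpha(\Gamma)<\alpha\log(1+\Gamma/(1+c)^2)$, which is the last assertion. ∎

*Proof of Proposition 7.* Proposition 2 with $K=1$, together with continuity, gives the sphere-packing bound
$$E(R)\le\bar E(R):=\min_{\sigma>0}\big\{\Gamma-2\sigma\sqrt{\Gamma(e^R-1)}+\sigma^2e^R-1-\log\sigma^2\big\}.$$
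Let $\Gamma=\Gamma_\alpha(S)$ and $h=h(S)$. Since $a$ is not constant, the Cauchy–Schwarz inequality gives
$$A=\int_0^ha(r)e^r\,dr<\sqrt{\Gamma(e^h-1)}.$$
Comparing with (7) and Lemma 10, we get $\bar E(h)<\alpha h$. The function $\bar E$ is continuous and $E$ is nonincreasing, so $F_\alpha^{\rm sep}(\Gamma)<\alpha h$. Theorem 4 now gives the first assertion.

For $R$ below capacity, the choice $\sigma^2=\Gamma/(e^R-1)\ge1$ shows that $E(R)\le\Gamma/(e^R-1)$. Hence $R=F_\alpha^{\rm sep}(\Gamma)/\alpha$ satisfies $\alpha R(e^R-1)\le\Gamma$. This gives $R\le\log\Gamma-\log\log\Gamma+O(1)$, and Theorem 5 completes the proof. ∎
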